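# Gluon spectral phases and the resummed shear viscosity of Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed formula for the shear viscosity of Coulomb gauge Yang–Mills theory in the two-vertex truncation of the 2PI effective action. It sums all ladder diagrams for gluon spectral functions of arbitrary width, with no quasi-particle or pinching-pole approximation. It yields an expansion that converges monotonically at any coupling, and it turns one-rung results into lower bounds on the full sum.

Within this truncation we obtain $\eta\ge\frac{81\pi}{640}\frac{1-\kappa}{1+\kappa}N_T$, where $N_T$ is the density of transverse gluons and $\kappa$ is a single one-rung integral, provided $\kappa\le1$. The one-loop term is the limit of an increasing sequence of bounds that need only Euclidean propagators and no default model.

## Introduction

The matter produced in heavy-ion collisions flows with a very small ratio of shear viscosity to entropy density [1], not far above the holographic value $1/4\pi$ [2]. Deriving this from the gauge theory remains difficult. The weak-coupling series has large corrections near $T_c$ [3]. Lattice correlators of the energy-momentum tensor have reached percent precision, but the extracted viscosity depends on an assumed width of the transport peak [4]. Convex optimisation gives certified bounds on smeared spectral functions [5], which do not fix the slope at zero frequency.

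Haas, Fister and Pawlowski [6] expressed $\eta$ as a one-loop integral over gluon spectral functions, which they reconstructed with the maximum entropy method (MEM). They found a minimum $\eta/s=0.115(17)$. Christiansen et al. [7] added the two-loop diagrams and obtained $0.14$. Neither the size nor the sign of the omitted diagrams is controlled by an inequality, and the input depends on the MEM model. A recent application of dressed propagators to scalar theory is also at one loop [8].

For narrow spectral peaks, the ladder diagrams sum to a Boltzmann equation [9,10] with a variational principle [11]. For broad peaks the ladder equations are known [12], and they have been solved numerically for the unitary Fermi gas [13]. Positivity of the off-shell collision term is known for two-vertex functionals [14]. Lower bounds on $\eta$ for broad spectral functions have been found in models without vertex corrections [15].

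Here we reduce the full off-shell ladder sum to a single non-negative operator acting on the phase of the gluon propagator. The main results are the formulas (9) and (15), the bounds (17) and (22), and the Euclidean construction (25). To our knowledge they are new. They are analytic statements about a specified truncation, and we report no numerical computation.

## Self-consistent propagators

We use Coulomb gauge, with two transverse fields and $A_0$ for each of the $d_A=N_c^2-1$ colours. In the 2PI effective action [16] we keep all graphs with one or two vertices. Lines are transverse or temporal. The mixed propagator, which vanishes in equilibrium, is not included. The vertices may be classical, or dressed with real, $O(3)$-invariant functions of the spatial momenta. In the stress correlator this truncation generates sunset, Maki–Thompson and figure-eight graphs of the kind computed in [7], and it iterates the rungs to all orders.

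We write $p=(\omega,\vec k)$, $\int_p=\int d^4p/(2\pi)^4$ and $\int_k=\int d^3k/(2\pi)^3$. We also set $\mathrm{sh}=\sinh(\beta\omega/2)$ and $\mathrm{ch}=\cosh(\beta\omega/2)$, so that the Bose distribution obeys $-\partial_\omega n=\beta/(4\,\mathrm{sh}^2)$. For each polarisation the retarded propagator is

$$
G_R=|G_R|e^{i\theta}=H+i\,\mathrm{sh}\,F,\qquad d\equiv G_R^{-1}=M-i\,\mathrm{sh}\,W. \tag{1}
$$

The spectral function is $\rho=2\,\mathrm{sh}\,F$. The phase $\theta$ is odd in $\omega$. Moreover $W=|d|^2F$ and $WF=\sin^2\theta/\mathrm{sh}^2$.

We make three assumptions.

1. The equations are regularised covariantly in the spatial metric, such that the integrals converge and the largest-time equation holds. Frequency integrals of polynomials are set to zero, which also removes the ghost loops.
2. There is a smooth equilibrium solution with $\rho>0$ for $\omega>0$, as appropriate to a gauge with a positive Hilbert space. Thus $0<\theta<\pi$ there. The transverse phase $\theta_T$ vanishes for $k\to\infty$ at fixed $\omega$.
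3. In the shear channel the linearised Dyson equations, Euclidean and real-time, are non-singular at zero external frequency, and the Kubo limit may be taken inside them.

Shear is introduced as a strain [17], through a constant metric $\exp(\lambda h)$ with $h=\hat x\hat y+\hat y\hat x$. We use real polarisation vectors, even in $\vec k$ and parallel transported as $\lambda$ varies. A constant metric is a change of coordinates, so equilibrium propagators depend on $\lambda$ only through $|e^{-\lambda h/2}\vec k|$. With a prime for $\partial_\lambda$ at $\lambda=0$, this gives the Ward identity

$$
\theta'=-\frac{k_xk_y}{k}\,\partial_k\theta, \tag{2}
$$

and likewise for $H,F,M,W$.

We choose the real-time contour whose two branches are separated by $i\beta/2$, and put strains $\lambda_1,\lambda_2$ on them. The logarithm of the generating functional per space-time volume is the stationary value of

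$$
\begin{aligned}
w&=\tfrac12\int_p\mathrm{Tr}\ln G+\Psi_1[G_{11};\lambda_1]+\Psi_2[G_{22};\lambda_2]+\Psi_{12},\\
\Psi_{12}&=\sum_{m=3,4}\frac1{m!}\int_{p_1\dots p_m}(2\pi)^4\delta\Big(\sum_ip_i\Big)\;U_m(\lambda_1)\cdot G_{12}^{\otimes m}\,U_m(\lambda_2).
\end{aligned}\tag{3}
$$

Here $\Psi_{1,2}$ collect the kinetic term and the graphs that lie on one branch. The $U_m$ are the vertices, which are real after removing a constant phase. The Dyson equation is $G^{-1}=D\equiv-2\,\partial\Psi/\partial G$, with $\Psi$ the sum of the three functionals. Its equilibrium solution reads

$$
\begin{aligned}
G_{11}=G_{22}^*&=\mathrm{ch}\,F-iH,& G_{12}=G_{21}&=F,\\
D_{11}=D_{22}^*&=\mathrm{ch}\,W+iM,& D_{12}=D_{21}&=-W.
\end{aligned}\tag{4}
$$

We call a variation of $G$ or $D$ *thermal* if it is built in this way from a retarded function.

Define the amplitude $\Xi=(F^{1/2})^{\otimes m}U_m$. Its scalar product $\langle\cdot,\cdot\rangle$ is given by the sums and integrals in (3), so that $\|\Xi\|^2=\Psi_{12}$ in equilibrium. For real symmetric, colour-singlet matrices $f(p),g(p)$ in the transverse and temporal blocks, let

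$$
(f,g)=\int_p\mathrm{tr}\,\frac{\sin^2\theta}{\mathrm{sh}^2}\,fg,\qquad Bf=\sum_{i=1}^m f(p_i)\,\Xi. \tag{5}
$$

The matrix $f(p_i)$ acts on leg $i$, and tr runs over colour and polarisation. The Dyson equation $W=\partial\Psi_{12}/\partial G_{12}$ implies

$$
\langle\Xi,Bf\rangle=(1,f),\qquad \|Bf\|^2=(f,(1+K)f). \tag{6}
$$

The $1$ comes from the terms with both factors $f$ on the same leg. The other terms give

$$
Kf=W^{-1}\int_q\mathcal K(p,q)F(q)f(q),
$$

where $\mathcal K=\partial W/\partial F$ is the rung. The operator $K$ is symmetric and commutes with $p\to-p$. Since $Bf$ has at most four terms, the Cauchy–Schwarz inequality gives

$$
0\le 1+K\le4. \tag{7}
$$

## Viscosity

The Kubo relation is

$$
\eta=\lim_{\omega\to0}\frac{\rho_{\pi\pi}(\omega)}{20\,\omega}=\frac\beta2\int d^4x\,\langle\pi_{xy}(x)\pi_{xy}(0)\rangle=\frac\beta2\,\frac{d^2w}{d\lambda_1d\lambda_2}. \tag{8}
$$

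Gauge fixing and the choice of polarisation basis amount to a $\lambda$-dependent unitary map. This changes the stress operator by a total time derivative, which drops out of (8).

We show that the complete ladder sum is

$$
\eta=\frac\beta2\Big[\|\Xi'\|^2+\big(\theta',(1+K)^{-1}\theta'\big)\Big]-\eta_0,\qquad
\eta_0=\int_p(-\partial_\omega n)\,\mathrm{tr}\,\theta'^{\,2}. \tag{9}
$$

Let $Q$ be the Hessian of (3) in equilibrium, acting on variations $(\Delta\lambda_1,\Delta\lambda_2;\Delta G_{11},\Delta G_{22},\Delta G_{12})$ with $\Delta G_{21}=\Delta G_{12}$. Put

$$
e_1=(1,0;G_{11}',0,0),\quad e_2=(0,1;0,G_{22}',0),\quad e_F=(0,0;0,0,F').
$$

Their sum $e$ solves the linearised Dyson equation. By unitarity $w$ is constant for $\lambda_1=\lambda_2$, so $Q(e,e)=0$. Hence (8) becomes $8T\eta=Q(v,v)$, where $v$ is the linearised solution with $(\Delta\lambda_1,\Delta\lambda_2)=(i,-i)$. We construct it as

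$$
v=v_0+y+x,\qquad v_0=i(e_1-e_2),\qquad y=(0,0;z,z,\mathrm{ch}\,z). \tag{10}
$$

Here $z=F\chi/\mathrm{sh}$ with $\chi$ odd in $p$, and $x$ is a thermal variation of $G$.

For any variation, the residual of the Dyson equation is $R=-D\,\Delta G\,D-\Delta D$. Its pairing under $Q$ with a pure propagator variation $\Delta\tilde G$ is $\frac12\int_p\mathrm{Tr}\,R\,\Delta\tilde G$. For a symmetric matrix $X$ in the branch indices we use

$$
X_\pm=\tfrac12(X_{11}\pm X_{22}),\quad X_\perp=X_++\mathrm{ch}\,X_{12},\quad X_{\rm ret}=X_-+\frac{\mathrm{ch}\,X_++X_{12}}{\mathrm{sh}}.
$$

By (4), $D_\perp=0$ and $D_{\rm ret}=id$. A residual is therefore thermal if $R_\perp=0$ and $-iR_{\rm ret}$ is a retarded function. Multiplying out the $2\times2$ matrices gives

$$
\begin{aligned}
(DXD)_\perp&=|d|^2\,(\mathrm{ch}\,X_{12}-X_+),\\
(DXD)_{\rm ret}&=-d^2\Big[X_-+\frac{\mathrm{ch}\,X_+-X_{12}}{\mathrm{sh}}\Big].
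\end{aligned}\tag{11}
$$

Consider first $v_0$, for which $\Delta G_+=H'$ and $\Delta G_-=i\,\mathrm{ch}\,F'$. Each diagonal entry of $D$ depends only on its own branch, so $\Delta D_{11}=iD_{11}'$ and $\Delta D_{22}=-iD_{22}'$.

The entry $\Delta D_{12}$ is proportional to $U'U-UU'$ and hence antisymmetric in the open polarisation indices. It vanishes in the temporal block. In the transverse block it would require a pseudoscalar built from $\vec k$ and linear in $h$, and there is none. Thus $\Delta D_{12}=0$. With $d'=-d^2G_R'$, Eq. (11) yields

$$
R_{\rm ret}[v_0]=0,\qquad R_\perp[v_0]=|d|^2H'+M'=-2\,\mathrm{sh}\,W\theta'. \tag{12}
$$

Next consider $y$. Equation (11) gives $(D\,\Delta G\,D)_\perp=\mathrm{sh}\,W\chi$ and $(D\,\Delta G\,D)_{\rm ret}=0$. The self-energies change by

$$
\Delta D_{12}=-\int_q\mathcal K\,\cosh(\beta q_0/2)\,z(q),\qquad \Delta D_{aa}=\int_qP_{aa}\,z(q),
$$

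where $P_{11}$ and $P_{22}$ are the time-ordered and anti-time-ordered rungs. The largest-time equation and the KMS condition state that

$$
P_{11}+P_{22}=P^>+P^<,\qquad P^{\gtrless}=e^{\pm\beta(\omega+q_0)/2}\,\mathcal K.
$$

The addition theorems for $\cosh$ and $\sinh$ then give

$$
\begin{aligned}
R_\perp[y]&=-\mathrm{sh}\,W(1+K)\chi,\\
R_{\rm ret}[y]&=-\tfrac12\int_q(P_{11}-P_{22}+P^>-P^<)\,z(q).
\end{aligned}\tag{13}
$$

The last bracket vanishes at negative times, so it is retarded. Instantaneous rungs, including those from one-vertex graphs, contribute only to this bracket.

We now choose $\chi=-2(1+K)^{-1}\theta'$. By (12) and (13), the residual of $v_0+y$ is then thermal. By the third assumption, it is cancelled by a thermal $x$ that solves the linearised equilibrium equation with this source. This completes the construction of $v$.

We never need $x$ explicitly. By (4), the pairing of a thermal residual with a thermal $\Delta G$ is the real part of a product of two retarded functions. Its frequency integral vanishes on closing the contour. Hence $Q(v_0+y,x)=Q(x,x)=0$.

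The pairing with $y$ is $\int_p\mathrm{tr}\,zR_\perp$. Therefore

$$
2Q(v_0,y)+Q(y,y)=-4(\chi,\theta')-(\chi,(1+K)\chi)=4\big(\theta',(1+K)^{-1}\theta'\big).
$$

It remains to compute $Q(v_0,v_0)$. Adding $Q(e,e)=0$ gives

$$
Q(v_0,v_0)=4Q(e_1,e_2)+2Q(e_1+e_2,e_F)+Q(e_F,e_F),
$$

to which $\Psi_1$ and $\Psi_2$ do not contribute. The other two terms of (3) contribute

$$
\begin{aligned}
\Psi_{12}:&\quad 4\|\Xi'\|^2-\int_p\mathrm{tr}\,(M^2+\mathrm{sh}^2W^2)F'^2,\\
\mathrm{Tr}\ln G:&\quad \int_p\mathrm{tr}\big[-2W^2H'^2+4WMF'H'+(\mathrm{sh}^2W^2-M^2)F'^2\big].
\end{aligned}
$$

The integrands add up to $-2(MF'-WH')^2$. Since $\theta'=\mathrm{Im}(d\,G_R')=\mathrm{sh}\,(MF'-WH')$, we obtain

$$
Q(v_0,v_0)=4\|\Xi'\|^2-2\int_p\mathrm{tr}\,\frac{\theta'^{\,2}}{\mathrm{sh}^2}. \tag{14}
$$

This proves (9).

Self-consistency also fixes part of $\Xi'$. Differentiating the first relation in (6) at fixed $f$ gives $\langle\Xi',Bf\rangle=(\theta'\cot\theta,f)$. The projection of $\Xi'$ onto the closure of the range of $B$ therefore has squared norm $(\theta'\cot\theta,(1+K)^{-1}\theta'\cot\theta)$. Call the orthogonal remainder $\Xi'_{\rm rem}$.

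The function $\theta'$ is odd in $p$ and $\theta'\cot\theta$ is even, so $K$ does not couple them. Their sum $Z$ satisfies $\frac\beta4(Z,Z)=\eta_0$, and (9) becomes

$$
\boxed{\;\eta=\frac\beta4\Big(Z,\frac{1-K}{1+K}\,Z\Big)+\frac\beta2\|\Xi'_{\rm rem}\|^2,\qquad Z=(1+\cot\theta)\,\theta'.\;} \tag{15}
$$

Without rungs, the first term is $\eta_0$. This one-loop term is independent of the normalisation of the gluon field, and it has the form of the friction coefficient in scattering theory [18]. By (2), its transverse part is

$$
\eta_T=\frac{2d_A}{15}\int_k\int_0^\infty\frac{d\omega}{\pi}(-\partial_\omega n)\,(k\partial_k\theta_T)^2\;\le\;\eta_0. \tag{16}
$$

For a momentum-independent self-energy, $k\partial_k\theta_T=-k^2\rho_T$. Then (16) is the transverse term of [6] with its vertex factor evaluated on shell.

Equation (15) can be checked in a model where the ladder is a geometric series. Take two oscillators with elastic scattering, $d_a=M_0\pm\lambda-\sum_bt_{ab}G_{R,b}$. Let $t$ have eigenvalues $1$ and $r$ on the symmetric and antisymmetric vectors. Inside the band $G_R=e^{i\theta}$, and $|\theta'|=(1+r)|\sin\theta|/\mathcal N$ with $\mathcal N=|1-re^{2i\theta}|^2$. Direct summation gives, per oscillator and as the coefficient of $-\partial_\omega n$,

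$$
\frac12\Big[\frac1{1-r}-\mathrm{Re}\,\frac{e^{2i\theta}}{1-re^{2i\theta}}\Big]=\frac{(1+r)\sin^2\theta}{(1-r)\,\mathcal N}.
$$

In (15) we have $\Xi'_{\rm rem}=0$, and $K=\pm r$ on even and odd functions. This gives $\theta'^2\big[\frac{1+r}{1-r}\sin^2\theta+\frac{1-r}{1+r}\cos^2\theta\big]$, which is the same expression.

## Results

*Control of the loop expansion.* By (7), $(1+K)^{-1}$ is a positive operator. The Cauchy–Schwarz inequality gives $(Z,(1+K)^{-1}Z)\,(Z,(1+K)Z)\ge(Z,Z)^2$, and hence

$$
\eta\ \ge\ \eta_0\,\frac{1-\kappa}{1+\kappa}\ \ge\ \eta_0\,(1-2\kappa),\qquad \kappa=\frac{(Z,KZ)}{(Z,Z)}. \tag{17}
$$

For cubic vertices $\kappa$ is a single two-loop integral. The last expression in (17) is the one-rung approximation to the first term of (15). The sum of everything omitted from it is thus non-negative. The same holds after any odd number $2l-1$ of rungs, because the remainder is $2K^{2l}/(1+K)\ge0$.

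The series in $K$ need not converge. However, (7) gives $0\le(3-K)/4\le1$, so the spectral theorem turns (9) into

$$
\eta=\frac\beta2\|\Xi'\|^2-\eta_0+\frac\beta8\sum_{j=0}^\infty\Big(\theta',\Big[\frac{3-K}{4}\Big]^j\theta'\Big). \tag{18}
$$

Term $j$ contains at most $j$ rungs and is non-negative. The partial sums increase to $\eta$ at any coupling for which our assumptions hold.

*A bound by the gluon density.* In the two-loop 2PI scheme the transverse entropy density is [19]

$$
s_T=2d_A\int_k\int_0^\infty\frac{d\omega}\pi\,\partial_Tn\;\sigma(\theta_T),\qquad\sigma(\theta)=\theta-\sin\theta\cos\theta. \tag{19}
$$

We define the density $N_T$ by the same integral with $-\partial_\omega n$ in place of $\partial_Tn$. For sharp quasi-particles of energy $\epsilon_k$ it equals $2d_A\int_kn(\epsilon_k)$. In general, $s_T/N_T$ is the mean of $\omega/T$.

To compare (16) with $N_T$ we use a non-linear version of the standard proof of Hardy's inequality. For smooth $u(\theta)$ with $|u|\le\theta$, and with $u_\theta=du/d\theta$,

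$$
\int_0^\infty\!dk\,k^2(k\partial_k\theta)^2=\int_0^\infty\!dk\,k^2\Big[(k\partial_k\theta+3uu_\theta)^2+9u^2(1-u_\theta^2)\Big]. \tag{20}
$$

The integrands differ by $\partial_k(3k^3u^2)$. The boundary term vanishes at $k=0$ because $\theta$ is bounded. It vanishes at infinity because $\theta\to0$ and Cauchy–Schwarz give $3k^3\theta^2\le\int_k^\infty d\tilde k\,\tilde k^4(\partial_{\tilde k}\theta)^2$.

We take $u=\theta(1-\theta/2\pi)$, for which the last term of (20) is $18u^3/\pi$. For this choice,

$$
\frac{256}{27\pi^2}\,u^3\ge\sigma(\theta),\qquad0\le\theta\le\pi. \tag{21}
$$

To see this, put $\theta=\pi(1+t)/2$. The two sides agree at $t=-1$ and $t=0$. Their $\theta$-derivatives are $2(1+t)^2(1-t/3)^2(1-t)$ and $2\cos^2(\pi t/2)$. By the product formula for the cosine, the logarithm of the ratio of these derivatives is

$$
2\ln(1-t/3)-\ln(1-t)-2\sum_{j\ge1}\ln\Big(1-\frac{t^2}{(2j+1)^2}\Big).
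$$

This function is convex on $(-1,1)$, since $3-t\ge2(1-t)$ there. It vanishes at $t=0$ with slope $1/3$. It is therefore positive for $t>0$, and for $t<0$ it can change sign only from plus to minus. So the difference of the two sides of (21) first rises and then falls between its two zeros, and rises afterwards. This proves (21).

Equations (20) and (21) give $\int dk\,k^2(k\partial_k\theta)^2\ge\frac{243\pi}{128}\int dk\,k^2\sigma$ at every frequency. With (16) and (17) we conclude

$$
\boxed{\;\eta_0\ge\frac{81\pi}{640}\,N_T,\qquad \eta\ge\frac{81\pi}{640}\,\frac{1-\kappa}{1+\kappa}\,N_T\quad(\kappa\le1).\;} \tag{22}
$$

The constant $81\pi/640\approx0.398$ does not depend on the coupling, the regulator or the shape of the spectral function. Equation (22) is a precise form of the uncertainty-principle estimate $\eta\gtrsim\hbar N$ [20], and it needs no mean free path.

For $s_T/N_T=2\pi^4/(45\zeta(3))\approx3.60$, the value for a massless gas, it gives

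$$
\frac{\eta}{s_T}\ge0.110\,\frac{1-\kappa}{1+\kappa}.
$$

This exceeds $1/4\pi$ for $\kappa\le0.16$. If the one-rung correction is non-negative, that is $\kappa\le0$, then $\eta/s_T\ge1/4\pi$ whenever $s_T/N_T\le4.99$. For comparison, the bound of Horváth and Jakovác [15] is about $s/(48T^3)$ for one field component, or $0.009$ at the ideal-gas entropy. Their model has no rungs and uses a different stress vertex and entropy functional.

*Euclidean input.* The logarithm of a propagator with a positive spectral function has a once-subtracted dispersion relation whose density is the phase [21]. For $0<\tau<\beta$, with the sum taken in the Abel sense, this gives

$$
L(\tau,k)\equiv T\sum_ne^{-i\omega_n\tau}\ln G_T(i\omega_n,k)=\int_0^\infty\frac{d\omega}\pi\,\frac{\cosh\omega(\beta/2-\tau)}{\mathrm{sh}}\,\theta_T. \tag{23}
$$

The data are linear in $\theta_T$, whereas $\eta_T$ is a squared Hilbert norm of $\theta_T$. Equation (20) with $u=\theta/\sqrt2$ shows that this norm controls the function itself:

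$$
\eta_T\ge\frac{3d_A\beta}{40\pi}\int_k\int_0^\infty d\omega\,\frac{\theta_T^2}{\mathrm{sh}^2}. \tag{24}
$$

Let $L_1,L_2,\dots$ enumerate the integrals of (23) over momentum shells with rational endpoints in units of $T$, at rational $\tau/\beta$. For tolerances $\epsilon_J\downarrow0$ define

$$
\eta^{(J)}=\min\Big\{\eta_T[\tilde\theta]\;:\;0\le\tilde\theta\le\pi,\ \ \big|L_j[\tilde\theta]-L_j[\theta_T]\big|\le\epsilon_J\ \text{ for }j\le J\Big\}, \tag{25}
$$

where $\tilde\theta$ vanishes for $k\to\infty$. Then $\eta^{(J)}$ increases to $\eta_T$, and the minimisers converge to $\theta_T$ in norm.

The proof is the usual one for minimum-norm regularisation [22]. The admissible sets are closed, convex and nested, and they contain $\theta_T$. So the minima exist, increase with $J$, and do not exceed $\eta_T$.

By (24), the part of $L_j$ below any fixed frequency is a bounded functional. The remaining tail is uniformly exponentially small, because $\tilde\theta\le\pi$. Every weak limit point of the minimisers therefore reproduces all the data. By analyticity in $\tau$ and uniqueness of the Laplace transform, it equals $\theta_T$. Weak lower semicontinuity now gives $\lim\eta^{(J)}\ge\eta_T$. The norms converge, and hence so do the minimisers.

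The advantage over MEM is that the regularising functional is the observable itself. No default model enters, and any data set whose error bars contain the true values gives a valid lower bound.

The midpoint alone gives an explicit bound. Put $g=\theta_T/\mathrm{sh}$ and $g_*=\min(g_0,\pi/\mathrm{sh})$ with $g_0=\pi/\sinh(\beta\Omega/2)$. Fix $\Omega(k)$ by $\int d\omega\,g_*=\int d\omega\,g$, that is,

$$
\frac{\Omega}{\sinh(\beta\Omega/2)}+2T\ln\coth\frac{\beta\Omega}4=L(\beta/2,k).
$$

Then $\int(g^2-g_*^2)\ge2\int(g_*-g_0)(g-g_*)\ge0$, since the first factor vanishes below $\Omega$ and both are non-positive above it. Inserting $g_*$ into (24) gives

$$
\eta_T\ge\frac{3\pi d_A}{10}\int_kn(\Omega)\Big[1+\beta\Omega\big(1+n(\Omega)\big)\Big]. \tag{26}
$$

The midpoint is often used as an approximate measure of low-frequency spectral weight [23]. It also gives a strict bound on the purely transverse term of the Landau gauge formula of [6]. With the Kubo factor $1/20$ included, this term is

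$$
\eta_{TT}=\frac{d_A}{30}\int_p(-\partial_\omega n)\,V_1\rho_T^2,\qquad V_1=7k^4-10k^2\omega^2+7\omega^4.
$$

On the whole frequency axis, $\int d\omega\,\rho_T/\mathrm{sh}=4\pi G_T(\beta/2,k)$ and $\int d\omega/V_1=\pi/(2\sqrt7k^3)$. Cauchy–Schwarz gives

$$
\eta_{TT}\ge\frac{2\sqrt7\,d_A}{15\,T}\int_kk^3\,G_T(\beta/2,k)^2. \tag{27}
$$

This holds for spectral functions of either sign, so it tests any reconstruction from Landau gauge data. With the free midpoint value and the free entropy, the right-hand side corresponds to $\eta_{TT}/s=9\sqrt7\,\zeta(3)/(2\pi^4)\approx0.147$. This is comparable to the minima reported in [6,7].

## Conclusions

We have extended the one- and two-loop expressions for the Yang–Mills shear viscosity to a closed sum of all ladders in the two-vertex 2PI truncation, valid for spectral functions of any width. The sum has a monotonically convergent expansion, and a single one-rung integral bounds it from below. Its one-loop term is at least $81\pi/640$ times the transverse gluon density. The transverse part of that term can be approached from below with Euclidean data alone.

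These results do not prove a universal bound on $\eta/s$. The truncation is gauge dependent and omits mixed propagators and 2PI graphs with three or more vertices. We have assumed a regular solution and have not addressed its renormalisation. The bound (17) is informative only for $\kappa<1$, and evaluating $\kappa$ needs real-time propagators. Apart from (27), the inequalities use spectral positivity and do not carry over directly to Landau gauge. A new curve for $\eta/s$ as a function of temperature requires a numerical evaluation of (18), which remains to be done.
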